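\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Pm}{P_{\max}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Groverian Entanglement at Every Gate of the Fourier Transform
in Shor's Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Groverian entanglement of periodic states is determined analytically
after every gate of the quantum Fourier transform (QFT). For every period,
the maximal squared overlap $\Pm$ with a product state is within a factor
of 23 of an explicit value that is the same at all gates. When the odd part
$d$ of the period avoids a sparse set, this factor is $1+O(d^{-c_0})$ for
all register sizes. It follows that $\Pm=(1+o(1))/d$ throughout the QFT stage
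of Shor's algorithm, for almost all products of two primes and all bases.
Exceptional periods do exist. For one family of them the QFT multiplies
$\Pm$ by at least $16/\pi^2-o(1)$.
\end{abstract}

\maketitle

\section{Introduction}

Shor's algorithm \cite{Shor} factors integers in polynomial time, a task for
which no efficient classical method is known. A pure-state computation can
give an exponential speedup only if it entangles many qubits \cite{JL}. This
motivates a quantitative account of the entanglement at each step. A suitable
tool is the Groverian measure \cite{BNO}, which, like the geometric measure
\cite{WG}, is a function of the maximal squared overlap $\Pm$ with a product
state. Shimoni, Shapira and Biham \cite{SSB} computed it numerically for the
periodic states of Shor's algorithm. They observed that it hardly changes
along the quantum Fourier transform (QFT) circuit and that $\Pm\simeq1/d$,
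where $d$ is the odd part of the period. They left the derivation open.

Most, Shimoni and Biham \cite{MSB} later proposed an approximate formula for
arbitrary periods. It is a lower bound obtained from two trial states. Its
accuracy, and its invariance under the QFT, were supported by heuristic
arguments and numerics. Other studies concern bipartite entanglement and
Schmidt ranks \cite{KM,OL,DHH}, or four-qubit registers \cite{JH}. The recent
analysis in Ref.~\cite{YWF} treats the two registers jointly, assuming that
the period divides the dimension of the main register and optimizing over
symmetric product states. Chen, Stoudenmire and White \cite{CSW} proved that
the QFT without bit reversal creates only bounded entanglement across a
contiguous cut, as had been seen numerically \cite{WHH}. This does not
determine $\Pm$, which involves all the qubits as separate parties.

Here we prove the observation of Ref.~\cite{SSB} and the formula of
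Ref.~\cite{MSB} at every gate, and find the limits of their validity. The
formula holds up to an absolute constant for all periods. It is
asymptotically exact for almost all periods, and it fails by a constant factor
for some. The difficult range is the one in which the dimension of the
register is comparable to $d^2$, and Shor's algorithm can operate in this
range. We treat it by means of an uncertainty principle for product states.

Section~\ref{sec:alg} fixes the notation for the algorithm.
Section~\ref{sec:gro} recalls the measure and collects three tools. The
results are stated and proved in Sec.~\ref{sec:ent}. A discussion follows in
Sec.~\ref{sec:dis} and a summary in Sec.~\ref{sec:sum}.

\section{Shor's Factoring Algorithm}\label{sec:alg}

We write $e(\xi)=\exp(2\pi i\xi)$, and $\|\xi\|$ for the distance from a real
number $\xi$ to the nearest integer. All implied constants are absolute.

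\subsection{Pre-processing}

To factor $N$, one takes a base $y$ coprime to $N$ and a register of $L$
qubits with $N^2<q=2^L\le2N^2$. Let $r$ be the order of $y$ modulo $N$.
Modular exponentiation, followed by a measurement of the auxiliary register,
leaves the periodic state
\begin{equation}
|\phi\rangle=\frac1{\sqrt A}\sum_{a\in\mathcal A}|a\rangle,\qquad
\mathcal A=\{0\le a<q:\ a\equiv l\ ({\rm mod}\ r)\},\qquad A=|\mathcal A| .
\end{equation}
We allow any $1\le r\le q$ and $0\le l<r$. Write $r=2^Md$ with $d$ odd, and put
\begin{equation}
q'=\frac q{2^M},\qquad \varepsilon=\frac{d^2}{q'}=\frac{rd}{q},\qquad
P_0=\max\Big(\frac1A,\frac A{q'}\Big).
\end{equation}
The quantity $P_0$ is the formula of Ref.~\cite{MSB}. Note that $|A-q'/d|<1$.

\subsection{Quantum Fourier Transform}

Qubit $j=0,\dots,L-1$ holds the digit of weight $2^j$ of $a$. The circuit
consists of Hadamard gates $H_j$ and, for $j<k$, controlled-phase gates
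$B_{jk}$ of angle $\pi/2^{k-j}$. The gate $B_{jk}$ acts after $H_k$ and before
$H_j$, and it commutes with all other gates. We allow every ordering that
respects this rule. A \emph{stage} $U$ is the product of an initial segment of
the gates, possibly none or all of them. The final bit reversal only relabels
the qubits and is omitted.

Let $F_p$ be the complete circuit on qubits $p,\dots,L-1$. With $m=L-p$, it
maps $|\xi\rangle$ to $2^{-m/2}\sum_ce(c\xi/2^m)|c\rangle$, and the digit of
weight $2^i$ of $c$ is held by qubit $L-1-i$. Every stage has the form
\begin{equation}\label{stage}
U=DF_p,
\end{equation}
where $D$ is a product of some of the gates $B_{jk}$ with $j<p\le k$.

The \emph{cut} $n$ separates the low qubits $j<n$ from the high qubits
$k\ge n$. By the commutation rule, every stage can also be written as
\begin{equation}\label{split}
U=U_{\rm low}\,D_\times\,U_{\rm high},
\end{equation}
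where $D_\times$ is a product of gates that cross the cut. For the complete
circuit this is the decomposition used in Refs.~\cite{CW,CSW}. The product of
\emph{all} the crossing gates is the phase $e(xc/q)$, where $x$ is the input
value of the low qubits and $c$ is the output of $F_n$. For $t\ge0$, summing
geometric series gives
\begin{equation}\label{angles}
\sum_{j<n-t,\ k\ge n}\frac{\pi}{2^{k-j}}\le\frac{2\pi}{2^t},\qquad
\sum_{j<n,\ k\ge n+t}\frac{\pi}{2^{k-j}}\le\frac{2\pi}{2^t}.
\end{equation}

\section{The Groverian Measure of Entanglement}\label{sec:gro}

\subsection{Formal Definition}

The measure is $G(\psi)=\sqrt{1-\Pm(\psi)}$, where
\begin{equation}
\Pm(\psi)=\max_{\chi=\chi_0\otimes\dots\otimes\chi_{L-1}}
|\langle\chi|\psi\rangle|^2
\end{equation}
and the $\chi_j$ are single-qubit states \cite{BNO}. Let $\Lambda(\psi)$ be
the same maximum taken over all states that factorize across a given cut.
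Then $\Pm\le\Lambda$, and $\Lambda$ is the squared operator norm of the matrix
of amplitudes of $\psi$.

\subsection{Analytical Evaluation}

The first tool controls the effect of gates with small angles.

\begin{lemma}\label{gate}
Controlled-phase gates whose angles have absolute values summing to $\Theta$
change $\Pm$, and $\Lambda$, by a factor of at most $\exp(\Theta/2)$.
\end{lemma}

\pf Up to single-qubit gates, a controlled phase of angle $\theta$ equals
$\cos(\theta/4)+i\sin(\theta/4)Z\otimes Z$. Since $Z\otimes Z$ preserves
product states, the maximal squared overlap grows by at most
$(|\cos\frac\theta4|+|\sin\frac\theta4|)^2=1+|\sin\frac\theta2|
\le\exp(|\theta|/2)$. The same holds for the inverse gate. \eop

The second tool removes the even part of the period. The lowest $M$ qubits of
$\phi$ are in a basis state. The others are in a periodic state with period
$d$ and $A$ terms. A gate $B_{jk}$ with $j<M$ acts while qubit $j$ is still in
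a basis state. It is therefore a diagonal single-qubit gate on qubit $k$,
applied after $H_k$, and it commutes with the rest of the circuit. Hence
$\Pm(U\phi)$ equals its value for period $d$ at a stage of the circuit on
$L-M$ qubits. In the proofs of Theorems~\ref{all} and~\ref{typ} we may thus
assume that $r=d$ and $q'=q$.

The third tool is the lower bound. A stage maps each basis state $|a\rangle$
to a product state. It maps the uniform superposition $|\eta\rangle$ to a
product of $|0\rangle$'s and $|+\rangle$'s. The squared overlaps of these
states with $U\phi$ are $1/A$ (for $a\in\mathcal A$) and $A/q$. Therefore
\begin{equation}\label{lower}
\Pm(U\phi)\ge P_0 .
\end{equation}
For $U=I$, the last two observations appear in Ref.~\cite{MSB}.

\section{Entanglement During Shor's Algorithm}\label{sec:ent}

We consider in turn arbitrary periods, typical periods, the periods that
arise in factoring, and exceptional periods.

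\subsection{QFT Applied to Arbitrary Periodic States}

\begin{theorem}\label{all}
For all $L,r,l$ and every stage $U$,
\begin{equation}\label{const}
P_0\le\Pm(U\phi)\le23P_0 .
\end{equation}
If $\varepsilon\le1$, then also
\begin{equation}\label{rate}
\frac{1-\varepsilon}{d}\le\Pm(U\phi)\le\frac{\exp(11\varepsilon^{1/3})}{d}.
\end{equation}
\end{theorem}

\pf The lower bounds follow from Eq.~(\ref{lower}) and $A>q/d-1$. For the
upper bounds, let $L=i+t+j$ with nonnegative integers $i,t,j$, and use
Eq.~(\ref{split}) at the cut $n=i+t$. The factor $U_{\rm low}$ does not affect
$\Lambda$. Delete from $D_\times$ the gates that involve the lowest $i$
qubits. By Eq.~(\ref{angles}) and Lemma~\ref{gate}, this costs a factor
$\exp(\pi/2^t)$.

Split the rows of the matrix of amplitudes into $2^t$ blocks, according to the
value $z$ of qubits $i,\dots,n-1$. Within a block, $U_{\rm high}$ and the
remaining crossing gates act as a unitary on the high qubits. The block
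therefore has the same norm as the matrix with entries $A^{-1/2}$ where
\[
x+2^iz+2^nx'\equiv l\ ({\rm mod}\ d),\qquad 0\le x<2^i,\quad 0\le x'<2^j,
\]
and zeros elsewhere. Since $d$ is odd, each row has at most
$\lceil2^j/d\rceil$ nonzero entries and each column at most
$\lceil2^i/d\rceil$. The squared norm of a matrix is at most the product of
its largest absolute row and column sums. It is also at most the sum of the
squared norms of its blocks. Thus
\begin{equation}\label{master}
A\Pm(U\phi)\le\exp(\pi/2^t)\,2^t
\Big\lceil\frac{2^i}d\Big\rceil\Big\lceil\frac{2^j}d\Big\rceil
\le\exp(\pi/2^t)\big(\varepsilon^{-1/2}+1.1\cdot2^{t/2}\big)^2 .
\end{equation}
In the last step we chose $|i-j|\le1$, so that
$2^i+2^j\le2.2\cdot2^{(L-t)/2}$.

If $q\le2^9$, then $P_0\ge q^{-1/2}>1/23$ and Eq.~(\ref{const}) is trivial.
Otherwise $\varepsilon^{-1/2}\le A/\sqrt q+1/32$. Taking $t=2$ gives
Eq.~(\ref{const}), because $\exp(\pi/4)(3.2+1/32)^2<23$.

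For Eq.~(\ref{rate}), choose $t$ with $2^t\le\varepsilon^{-1/3}<2^{t+1}$. Then
$\Pm\le\exp[(2\pi+2.2)\varepsilon^{1/3}]/(\varepsilon A)$. Finally,
$1/(\varepsilon A)\le(1+1/A)/d$ and $1/A\le2d/q\le2\varepsilon$. \eop

For a fixed period the error in Eq.~(\ref{rate}) is exponentially small in
$L$, as observed in Ref.~\cite{SSB}. The proof is unchanged if some of the
gates $B_{jk}$ are omitted, so the theorem also covers the approximate QFT
\cite{Cop}. For $U=I$ and $t=0$ the exponential factor in Eq.~(\ref{master})
is absent. Hence $\Pm(\phi)=1/A$ exactly for odd $r\ge2^{\lceil L/2\rceil}$.
In this range, the local maximum found in Ref.~\cite{MSB} is global.

\subsection{QFT Applied to Typical Periodic States}

In Shor's algorithm $r$ and $d$ can be comparable to $N$, and then
$\varepsilon$ is not small. The next theorem has no condition on
$\varepsilon$.

\begin{theorem}\label{typ}
There are a constant $c_0>0$ and a set $\mathcal E$ of odd integers, with
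$O(X^{1-c_0})$ members up to $X$, such that whenever $d\notin\mathcal E$,
\begin{equation}
\Pm(U\phi)=\big(1+O(d^{-c_0})\big)P_0
\end{equation}
for all $L$, $M$, $l$ and every stage $U$.
\end{theorem}

The proof occupies the rest of this subsection. Let $X=2^\nu$ and
$X/2<d\le X$. By Theorem~\ref{all} we may assume that $\nu$ is large. Put
\[
t=\lfloor\gamma\nu\rfloor,\qquad\delta=2^{-t},
\]
where $\gamma>0$ is a small absolute constant. If $L\ge2\nu+t$, then
$\varepsilon\le\delta$ and Eq.~(\ref{rate}) gives a relative error
$O(\delta^{1/3})$. For each of the $O(\nu)$ values $\nu\le L<2\nu+t$, we show
that
\begin{equation}\label{goal}
\Pm(U\phi)\le(1+O(\delta))P_0\qquad\text{for all $l$ and $U$,}
\end{equation}
apart from at most $\delta X^{1+o(1)}$ values of $d$. The theorem then follows
by taking the union of these exceptions over $L$ and $\nu$.

\subsubsection{Reduction to Correlations}

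We use one of the two cuts $n=n_0$ and $n=n_0+2t$, where
\[
n_0=\begin{cases}
L-\nu+2,&L<2\nu-10t\quad\text{(small registers)},\\
\nu+2t,&2\nu-10t\le L<2\nu+t\quad\text{(critical range)}.
\end{cases}
\]
Given $U=DF_p$, we choose the one with $|n-p|\ge t$. Put $K=2^n$ and
$R=K/\delta^2$. In both ranges $A\le2q/d\le K$ and $R<q$.

Let $D_0$ consist of the gates of $D$ that act within qubits
$p-t,\dots,p+t-1$. By Eq.~(\ref{angles}) and Lemma~\ref{gate}, replacing $D$
by $D_0$ changes $\Pm$ by a factor $1+O(\delta)$. We bound the overlap with a
product state by keeping its low part $\chi$ and maximizing over \emph{all}
states of the high qubits. This gives
\begin{equation}\label{PQ}
A\Pm(U\phi)\le(1+O(\delta))\max_\chi Q,
\end{equation}
where $Q$ is expressed as follows through a unit vector $h(x)$, $0\le x<K$.

\emph{Case I: $p\ge n+t$.} Here $D_0F_p$ acts only on the high qubits. With
$h(x)=\langle\chi|x\rangle$,
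\[
Q=\sum_{x'}\Big|\sum_{x:\ x+Kx'\in\mathcal A}h(x)\Big|^2 .
\]

\emph{Case II: $p\le n-t$.} We apply in addition all the gates $B_{jk}$ with
$j<p$ and $k\ge n$, again at a cost $1+O(\delta)$. Now every gate that crosses
the cut is present. Let $F'$ be the complete circuit on qubits $p,\dots,n-1$.
Put $h(x)=\langle\chi|D_0F'|x\rangle$, extended with period $K$. Then
\[
Q=\frac Kq\sum_{0\le c<q/K}\Big|\sum_{a\in\mathcal A}h(a)e(ca/q)\Big|^2 .
\]
We smooth the cutoff in $c$. The Fej\'er kernel
$\mathcal F(\xi)=\sum_{|\Delta|<R}(1-|\Delta|/R)e(\Delta\xi)$ is nonnegative,
has integral one, and is at most $1/(4R\|\xi\|^2)$. Its mass outside
$\|\xi\|\le\delta/K$ is therefore at most $\delta/2$. Let
$J=[-\delta/K,(1+\delta)/K]$ and $\Phi=(1+\delta)\mathcal F*1_J$. Then
$\Phi\ge0$ everywhere and $\Phi\ge1$ on $[0,1/K]$. Also,
\[
K\Phi(\xi)=\sum_{|\Delta|<R}\kappa_\Delta e(\Delta\xi),\qquad
|\kappa_\Delta|\le\kappa_0=1+O(\delta).
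\]
Insert the weight $\Phi(c/q)$ in $Q$ and extend the sum to all $c$ modulo $q$.
This leaves the pairs $a,a'\in\mathcal A$ with
$a'\equiv a+\Delta\ ({\rm mod}\ q)$, each with weight $\kappa_\Delta$.

Both cases can now be written in one form. Let
\[
\mathcal D=\{\Delta:\ 0<|\Delta|<R,\ \ d\text{ divides }\Delta,\ \Delta+q
\text{ or }\Delta-q\}.
\]
Define $h_\Delta(x)=h(x)\overline{h(x+\Delta)}$ for $0\le x<K$, and extend
$h_\Delta$ with period $K$. In Case I, this definition uses $h(x+\Delta)=0$
when $x+\Delta\notin[0,K)$. In Case I we also put $\kappa_\Delta=1$ if
$d\mid\Delta$, and $\kappa_\Delta=0$ otherwise. Then
\begin{equation}\label{QS}
Q\le\sum_{\Delta\in\{0\}\cup\mathcal D}\kappa_\Delta S_\Delta,\qquad
S_\Delta=\sum_{j\in I_\Delta}h_\Delta(l+jd).
\end{equation}
Here $I_\Delta$ is an interval in $\{0,\dots,A-1\}$. Its length is
$A+O(1+R/d)$ if $d\mid\Delta$. Otherwise it accounts for the pairs that wrap
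around modulo $q$, and its length is $O(1+R/d)$. Since $d$ is odd and
$A\le K$, the numbers $l+jd$ are distinct modulo $K$. Hence
\begin{equation}\label{diag}
S_0\le1 .
\end{equation}

\subsubsection{Small Registers}

In this range $R\le2\delta^6X<d$. Thus $\mathcal D$ is empty unless $d$
divides one of the integers $q+\Delta$ with $|\Delta|<R$. A positive integer
of size $X^{O(1)}$ has $X^{o(1)}$ divisors \cite{HW}, so this excludes at most
$\delta^6X^{1+o(1)}$ values of $d$. For the others,
Eqs.~(\ref{QS}) and~(\ref{diag}) give $Q\le1+O(\delta)$, which proves
Eq.~(\ref{goal}).

\subsubsection{An Uncertainty Principle for Product States}

In the critical range $\mathcal D$ is not empty. We show that a product state
cannot correlate both with a generic shift and with a generic modulation of
itself. The proof follows the carries of a binary addition. This is a
classical method for correlations of digital sequences \cite{Bes,Spi}. Here it
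must work uniformly over all single-qubit states.

Let $w$ be even, and let $f(z)=\prod_{j<w}f_j(z_j)$ be a product of unit
vectors, where $z_j$ are the digits of $z\in[0,2^w)$. Put $f=0$ outside this
interval. For an integer $s$, let $s_*\in[0,2^w)$ be its residue modulo $2^w$,
with digits $s_j$. For real $\theta$ define
\[
\Omega(s,\theta)=\sum_{b=0,1}\Big|\sum_zf(z)\,
\overline{f(z+s_*-2^wb)}\,e(\theta z)\Big| .
\]
Suppose that $g_i(x)=f(x\bmod2^w)\,g_i'(\lfloor x/2^w\rfloor)$, $i=1,2$, are
vectors on at least $w$ qubits, both extended periodically or both by zero.
Splitting according to the carry $b$ out of the lowest $w$ digits and applying
the Cauchy--Schwarz inequality to the other digits gives
\begin{equation}\label{block}
\Big|\sum_xg_1(x)\overline{g_2(x+s)}e(\theta x)\Big|
\le\Omega(s,\theta)\,\|g_1\|_2\|g_2\|_2 .
\end{equation}

Call $s$ a \emph{good shift} if $s_{2i}\ne s_{2i+1}$ for at least $w/8$
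indices $0\le i<w/2$. Call $\theta$ a \emph{good frequency} if
$\|2^j\theta\|<2^{-65}$ for at most $w/32$ indices $1\le j\le w$.

\begin{lemma}\label{unc}
Let $\zeta=2^{1-c_2w}$, with $c_2=2^{-139}$. Every $f$ satisfies at least one
of the following:
(i) $\Omega(s,\theta)\le\zeta$ for all good shifts $s$ and all $\theta$;
(ii) $\Omega(s,\theta)\le\zeta$ for all $s$ and all good frequencies $\theta$.
\end{lemma}

\pf Put $\alpha_j=2|f_j(0)f_j(1)|\le1$ and $\sigma_j=|\sin(\pi2^j\theta)|$.
Consider column $j$ of the addition $z+s_*$, with incoming carry $b$.

If $b=s_j$, the digit $z_j$ and the carry are both unchanged. The sum over
$z_j$ gives the factor $|f_j(0)|^2+|f_j(1)|^2e(2^j\theta)$, of modulus
\[
\mu_j=\sqrt{1-\alpha_j^2\sigma_j^2}\le1-\alpha_j^2\sigma_j^2/2 .
\]
If $b\ne s_j$, the digit is flipped and the outgoing carry is $z_j$. Each of
the two outgoing carries then has a factor of modulus $\alpha_j/2$.

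Let $T_j$ be the $2\times2$ matrix of these moduli, with rows indexed by the
incoming carry. Its row sums are $\mu_j$ and $\alpha_j$. Let $\|\cdot\|_\infty$
denote the largest row sum, which is a submultiplicative norm. We have
$\Omega\le\|T_0T_1\cdots T_{w-1}\|_\infty$ and $\|T_j\|_\infty\le1$. It
therefore suffices to find many disjoint pairs $(j,j+1)$ for which
$\|T_jT_{j+1}\|_\infty$ is bounded away from one. Let $E=\{j:\alpha_j>1/2\}$.

Suppose first that $|E|\le w/16$. If $s_j\ne s_{j+1}$, a carry that equals
$s_j$ in column $j$ differs from $s_{j+1}$ in column $j+1$. Hence
$\|T_jT_{j+1}\|_\infty\le\max(\alpha_j,\alpha_{j+1})$. A good shift has at
least $w/16$ disjoint pairs of this kind that avoid $E$. Thus
$\Omega\le2^{-w/16}$, which gives (i).

Suppose next that $|E|>w/16$. For any $s$, the two row sums of $T_jT_{j+1}$
are at most $\mu_j$ and $(\mu_{j+1}+\alpha_{j+1})/2$. The second is at most
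$1-\sigma_{j+1}^2/4$, because $\alpha-\alpha^2\sigma^2/2$ increases with
$\alpha$ on $[0,1]$. Since $\sigma_j\ge\sigma_{j+1}/2$, we obtain
\[
\|T_jT_{j+1}\|_\infty\le1-\sigma_{j+1}^2/32\qquad(j\in E,\ j\le w-2).
\]
For a good frequency, at least $w/32-1$ of these $j$ have
$\sigma_{j+1}\ge2^{-64}$. At least half of them have the same parity, and
these give disjoint pairs. Thus $\Omega\le(1-2^{-133})^{w/64-1/2}\le\zeta$,
which gives (ii). \eop

\subsubsection{The Critical Range}

Now $X/\delta^2\le K\le X/\delta^4$, $R\le X/\delta^6$ and
$|\mathcal D|=O(\delta^{-6})$. Put $w=2\lfloor\nu/8\rfloor$ and
$V=\delta^{-7}$. Fix $\gamma$ so small that $\zeta=O(\delta^{14})$ and
$2^{-w/70}=O(\delta^{19})$. Let $\bar d$ be the inverse of $d$ modulo $K$.

\emph{The excluded periods.} Call a residue $z$ modulo $K$ \emph{regular} if
it is a good shift and $\|2^jz/K\|<2^{-64}$ holds for at most $w/32$ indices
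$1\le j\le w$. In that case every $\theta$ within $2^{-3w}$ of $\pm z/K$ is a
good frequency.

For uniformly random $z$, the first condition fails with probability at most
$\exp(-w/16)$, by Hoeffding's inequality \cite{Hoe}. If
$\|2^jz/K\|<2^{-64}$, then digits $j+1,\dots,j+64$ after the binary point of
$z/K$ are all equal, an event of probability $2^{-63}$. These events are
independent for the indices $j$ in one class modulo 64. If the second
condition fails, more than $w/2048$ of them occur in some class. A union bound
over the classes and their subsets bounds the probability by
$64\cdot2^{w/64+1}\,2^{-63w/2048}$. The fraction of irregular residues is
therefore $O(2^{-w/70})=O(\delta^{19})$.

We exclude $d$ if, for either of the two cuts, an irregular residue occurs
among the $\Delta\in\mathcal D$ or among the $v\bar d$ with $0<|v|\le V$.
There are $O(\delta^{19}R)$ irregular integers with $0<|\Delta|<R$. By the
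divisor bound, each belongs to $\mathcal D$ for $X^{o(1)}$ values of $d$. For
given $z$ and $v$, the congruence $dz\equiv v\ ({\rm mod}\ K)$ has at most
$|v|\le V$ solutions. The second kind of exclusion therefore removes
$O(V^2\delta^{19}K)=O(\delta X)$ values of $d$. In total at most
$\delta X^{1+o(1)}$ values are excluded, and they do not depend on $l$, $U$ or
$\chi$.

\emph{The dichotomy.} Define
\[
W(\Delta,u)=\sum_{x=0}^{K-1}h_\Delta(x)e(ux/K),\qquad |W(\Delta,u)|\le1 .
\]
We claim that if $d$ is not excluded, every $h$ in Eq.~(\ref{PQ}) satisfies at
least one of the following:
\begin{itemize}
\item[(a)] $|W(\Delta,u)|\le\zeta$ for all $\Delta\in\mathcal D$ and all
integers $u$;
\item[(b)] $|W(\Delta,v\bar d)|\le\zeta$ for all integers $\Delta$ and all
$0<|v|\le V$.
\end{itemize}

If $p\ge w+t$, no gate of $D_0F_p$ acts on the lowest $w$ qubits. Then $h$ has
the form required in Eq.~(\ref{block}), and
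$|W(\Delta,u)|\le\Omega(\Delta,u/K)$. In Lemma~\ref{unc}, alternative (i)
gives (a) and alternative (ii) gives (b).

If $p<w+t$, we are in Case II, and $m=n-p>3w+t$. Writing $x=z+2^p\xi$ with
$0\le z<2^p$, we have
\[
h(x)=2^{-m/2}\sum_{c=0}^{2^m-1}e(c\xi/2^m)g(z,c),\qquad
g(z,c)=\langle\chi|D_0|z,c\rangle .
\]
The lowest $w$ digits of $c$ are held by qubits $n-w,\dots,n-1$, on which
$D_0$ does not act. Hence the vectors $g(z,\cdot)$ have the form required in
Eq.~(\ref{block}), all with the same $f$. Write $z+\Delta=z'+2^p\Delta_z$ with
$0\le z'<2^p$. Summing over $\xi$ gives
\[
W(\Delta,u)=\sum_ze(uz/K)\sum_cg(z,c)\,\overline{g(z',c+u)}\,
e\big(-(c+u)\Delta_z/2^m\big),
\]
where $c+u$ is taken modulo $2^m$. Since $z\mapsto z'$ is a bijection,
Eq.~(\ref{block}) and the Cauchy--Schwarz inequality give
\[
|W(\Delta,u)|\le\max_z\Omega(u,-\Delta_z/2^m).
\]
Each frequency $-\Delta_z/2^m$ is within $2^{-m}<2^{-3w}$ of $-\Delta/K$.
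Shift and modulation have thus exchanged roles. Now (i) gives (b) and (ii)
gives (a), and the claim is proved.

\emph{Alternative (a).} Expand the indicator of $I_\Delta$ in a Fourier series
modulo $K$. The absolute values of its coefficients sum to $O(\log K)$.
Substituting $j\equiv(x-l)\bar d$ gives $S_\Delta=O(\nu\zeta)$ for
$\Delta\in\mathcal D$. By Eqs.~(\ref{QS}) and~(\ref{diag}),
\begin{equation}\label{alta}
Q\le1+O(\delta)+O(\delta^{-6}\nu\zeta)=1+O(\delta).
\end{equation}

\emph{Alternative (b).} We use Selberg's polynomials \cite{Mon}. For an arc
$I$ of $\mathbb R/\mathbb Z$ there are trigonometric polynomials
$\tau^-\le1_I\le\tau^+$, of degree at most $V$, with
$\int\tau^\pm=|I|\pm1/(V+1)$. Their coefficients are $O(1)$. Take an arc of
length $|I_\Delta|/K$ that contains $j/K$ exactly for the residues
$j\in I_\Delta$. The substitution $j\equiv(x-l)\bar d$ and (b) give
\[
\sum_{j\bmod K}\tau^+(j/K)h_\Delta(l+jd)
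=\frac{|I_\Delta|}KW(\Delta,0)+O(V^{-1}+V\zeta).
\]
With $h$ extended periodically, this sum differs from $S_\Delta$ by at most
\[
\frac12\sum_{j\bmod K}(\tau^+-\tau^-)(j/K)
\big(|h(l+jd)|^2+|h(l+jd+\Delta)|^2\big).
\]
By (b) with shift zero, this is also $O(V^{-1}+V\zeta)$. There are
$O(\delta^{-6})$ terms in Eq.~(\ref{QS}). Moreover $V^{-1}$, $V\zeta$ and
$(1+R/d)/K$ are all $O(\delta^7)$. Therefore
\begin{equation}\label{main}
Q\le\frac AK\,\Sigma+O(\delta),\qquad
\Sigma=\sum_{|\Delta|<R,\ d\mid\Delta}\kappa_\Delta W(\Delta,0).
\end{equation}

In Case I, the Cauchy--Schwarz inequality gives
\[
\Sigma=\sum_{\rho\bmod d}\Big|\sum_{x\equiv\rho}h(x)\Big|^2
\le\lceil K/d\rceil\le(1+\delta)K/d .
\]
In Case II, $W(\Delta,0)$ is the cyclic autocorrelation of a unit vector. It
is thus an average of $e(\Delta\xi)$ over a probability distribution of $\xi$
that does not depend on $\Delta$. For every $\xi$,
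\[
\sum_{|\Delta|<R,\ d\mid\Delta}\kappa_\Delta e(\Delta\xi)
=\frac Kd\sum_{k\bmod d}\Phi(\xi+k/d)\le(1+\delta)\frac Kd ,
\]
because the $d$ translates of $J$ by multiples of $1/d$ are disjoint. In both
cases we obtain
\begin{equation}\label{altb}
Q\le(1+\delta)A/d+O(\delta).
\end{equation}

In the critical range $1/d\le(A+1)/q=(1+O(\delta))A/q$.
Equations~(\ref{PQ}), (\ref{alta}) and~(\ref{altb}) now give
Eq.~(\ref{goal}). This completes the proof of Theorem~\ref{typ}. \eop

\subsection{QFT Within the Factoring Algorithm}

There are at least of order $X/\log X$ products of two distinct primes up to
$X$. The following result therefore covers almost all of them.

\begin{corollary}
There is a constant $c_1>0$ with the following property. For all but
$O(X^{1-c_1})$ products $N\le X$ of two distinct primes, for every base $y$
coprime to $N$, every measurement outcome $l$ and every stage $U$,
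\begin{equation}
\Pm(U\phi)=\frac{1+O(N^{-c_1})}{d}.
\end{equation}
\end{corollary}

\pf Since $r<N$ and $q>N^2$, we have $\varepsilon<d/N$, $A\ge d$ and
$P_0=(1+O(1/N))/d$. If $d\le N^{1-c_0/2}$, apply Eq.~(\ref{rate}). If $d$ is
larger and $d\notin\mathcal E$, apply Theorem~\ref{typ}. In the remaining case
$N=p_1p_2$ satisfies $(p_1-1)(p_2-1)=kd$, with $d\in\mathcal E$, $d\le X$ and
$k\le X^{c_0/2}$. There are $O(X^{1-c_0/2})$ such products $kd$. By the
divisor bound, each comes from $X^{o(1)}$ values of $N$. \eop

\subsection{Exceptional Periods}

The set $\mathcal E$ cannot be omitted, even when $q$ exceeds $r^2$ by a large
fixed factor.

\begin{theorem}\label{exc}
Let $l=0$ and $n\to\infty$.

(a) For $r=d=2^n-1$ and $L=2n$,
\[
\Pm(\phi)=\frac{1+o(1)}d,\qquad
\Pm({\rm QFT}\,\phi)\ge\frac{16/\pi^2-o(1)}d .
\]

(b) Fix $s\ge3$ and $k=2^{s-1}-1$, and let $n$ be a multiple of $s-1$. For
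$r=d=(2^n-1)/k$ and $L=2n-s$,
\[
\varepsilon\to\frac{2(k+1)}{k^2},\qquad \Pm(\phi)\ge\frac{1+k^{-2}-o(1)}d .
\]
\end{theorem}

\pf (a) Here $A=d+3$. The set $\mathcal A$ consists of $0$, $q-1$, and the
$2^n$ numbers whose upper half is the bitwise complement of the lower half.
Since $\phi$ has nonnegative amplitudes, it suffices to consider product
states with amplitudes $(\cos u_j,\sin u_j)$ on qubit $j$ and
$(\cos v_j,\sin v_j)$ on qubit $n+j$, with angles in $[0,\pi/2]$. The overlap,
multiplied by $\sqrt A$, is
\[
\prod_j\sin(u_j+v_j)+\prod_j\cos u_j\cos v_j+\prod_j\sin u_j\sin v_j .
\]
By H\"older's inequality, its maximum is attained when all the pairs
$(u_j,v_j)$ equal one pair $(u,v)$. The numbers $\cos u\cos v$ and
$\sin u\sin v$ have sum at most one and differ by $\omega=|\cos(u+v)|$. The
expression is therefore at most
$(1-\omega^2)^{n/2}+[(1+\omega)/2]^n+2^{-n}$. Treating $\omega\le1/2$ and
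$\omega>1/2$ separately shows that this is at most $1+o(1)$. Together with
Eq.~(\ref{lower}), this proves the first statement.

After the QFT, use the product state with
$\langle\chi|c\rangle=\pm q^{-1/2}e(c/2q)$, where the sign is $+$ for $c<q/2$
and $-$ otherwise. The overlap is $A^{-1/2}\sum_{a\in\mathcal A}\Gamma(a+\frac12)$,
where
\[
\Gamma(u)=\frac1q\sum_c\pm e(uc/q)=-\frac{(1-e(u/2))^2}{q\,(e(u/q)-1)} .
\]
The terms $a=0$ and $a=q-1$ each tend to $2/\pi$. Since
$\Gamma(u)=O(1/(q\|u/q\|))$, the other terms sum to $O(d^{-1}\log d)$. The
squared overlap is thus $(16/\pi^2+o(1))/A$.

(b) For $a=jd\in\mathcal A$ with $j>0$ we have
\[
\frac a{2^n}=\frac jk-\frac a{2^n(2^n-1)}\in
\Big(\frac jk-\frac1{2k},\ \frac jk\Big)
\]
once $n$ is large, because $2^{-s}<1/(2k)$. Digit $n-1$ of $a$ is therefore
$0$ exactly when $j\bmod k\in\{1,\dots,(k-1)/2\}$. Thus the numbers $A_0,A_1$
of terms in which this digit is $0,1$ satisfy $(A_1-A_0)/A\to1/k$. Put all the
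other qubits in the state $|+\rangle$ and optimize over qubit $n-1$. The
squared overlap is $2(A_0^2+A_1^2)/(Aq)=(1+k^{-2}+o(1))/d$. \eop

\section{Discussion}\label{sec:dis}

The entanglement stays constant because two product states, the images of
$|a\rangle$ and of $|\eta\rangle$, are available at every gate. For typical
periods no product state does appreciably better. Alternatives (a) and (b) in
the proof of Theorem~\ref{typ} lead to the values $1/A$ and $A/q$ of these two
states. Lemma~\ref{unc} shows that one of the alternatives always applies.

Theorem~\ref{exc}(a) shows that the decay of the entanglement change with $L$,
reported in Refs.~\cite{SSB,MSB}, is not uniform over periodic states.
Theorem~\ref{exc}(b) shows that no fixed bound on $\varepsilon$ makes
$\Pm\sim1/d$ true for all periods, whereas $\varepsilon\to0$ does. It also
shows that the exponent $1/3$ in Eq.~(\ref{rate}) cannot be raised above $2$.
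We have not determined the best exponent. Nor do we know whether such periods
occur, with these register sizes, for infinitely many $N$. The constants $c_0$
and $c_1$ produced by our proof are very small, so Theorem~\ref{typ} and its
corollary are asymptotic statements. Theorem~\ref{all} is explicit at every
size.

Two further observations of Ref.~\cite{SSB} follow for bases coprime to $N$.
First, Eq.~(\ref{lower}) gives $\Pm>(1-r/q)/d>1/N$. Hence $G<\sqrt{1-1/N}$,
which is below the empirical envelope $\sqrt{1-1/(2N)}$. Second,
Eq.~(\ref{const}) gives $d\le46/\Pm$. The element $y^q$ has order $d$, so the
baby-step giant-step method \cite{Sha} finds $d$, and then $r$, in
$\Pm^{-1/2}\,{\rm poly}(\log N)$ classical operations. Order finding is thus
classically efficient whenever $1/\Pm$ is polynomial in $\log N$. This does
not imply that highly entangled instances are hard.

\section{Summary}\label{sec:sum}

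The maximal product overlap of a periodic state has been bounded from both
sides after every gate of the QFT. It lies between $P_0$ and $23P_0$ for all
periods, and it is asymptotic to $P_0$ for almost all periods, at all register
sizes. In Shor's algorithm this gives $\Pm\sim1/d$ for almost all products of
two primes and all bases. Explicit families of periods show that the
restriction to almost all periods is necessary.

\end{document}
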